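\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of blowup for 2D MHD]
{A short proof of finite time blowup for the two dimensional MHD equations
with interior vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Xin and Yan proved that a radially symmetric strong solution of the
two dimensional viscous, compressible, non-resistive MHD equations breaks
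down in finite time if a vacuum disc about the origin carries magnetic flux.
We give a short proof, with a smaller bound on the life span. In the vacuum
the momentum equation can be integrated exactly. It follows that the magnetic
energy of the vacuum disc decreases at a rate bounded below by its flux, and
this cannot go on forever. We also give a short construction of the local
strong solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain. A viscous, isentropic,
perfectly conducting fluid in $\Omega$, with density $\rho\ge0$, velocity
$\bu$ and magnetic field $\bB$, is governed by
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho\bu)=0,\\
&\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla p
   =L\bu+\bB\cdot\nabla\bB-\tfrac12\nabla|\bB|^2,\\
&\bB_t+\bu\cdot\nabla\bB+\bB\dv\bu=\bB\cdot\nabla\bu,\qquad \dv\bB=0.
\end{aligned}
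\right.
\end{equation}
Here $p=a\rho^\gamma$ with $a>0$ and $\gamma>1$, and
$L=\mu\Delta+(\mu+\lambda)\nabla\dv$. The viscosities are normalized as in
the radial equations of \cite{HXY}. We assume only
\[
\mu>0,\qquad \nu:=2\mu+\lambda>0,
\]
which includes the physical range $\mu>0$, $\mu+\lambda\ge0$. The initial and
boundary conditions are
\begin{equation}\label{ibc}
(\rho,\bu,\bB)|_{t=0}=(\rho_0,\bu_0,\bB_0),\qquad \bu|_{\partial\Omega}=0.
\end{equation}

When vacuum is allowed, local strong solutions are usually constructed under a
compatibility condition on the data; see Cho--Kim \cite{CK} for the
Navier--Stokes equations, and Fan--Yu \cite{FY} and Zhu \cite{Zhu} for three
dimensional MHD. For the Navier--Stokes equations, Xin \cite{Xin} and
Xin--Yan \cite{XY} proved that smooth solutions break down when vacuum
surrounds the fluid. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}
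constructed imploding solutions with positive density in three dimensions.

Huang, Xin and Yan \cite{HXY} discovered that for \eqref{mhd} an interior
vacuum also forces breakdown. They consider radial solutions with a vacuum
disc $\{r<R(t)\}$ and observe that the magnetic flux through $(0,R(t))$ is
conserved. They test the momentum equation against $(R-r)r^\alpha$,
$1<\alpha<2$. Weighted estimates of both sides then bound
$\|\dv\bu\|_{L^2}$ from below, and the energy inequality of the whole fluid
limits the life span. Gu and Huang \cite{GH} applied the same fractional
moment argument to flows with entropy transport, to cylinders and to a free
boundary problem.

The purpose of this paper is to prove the theorem of \cite{HXY} without the
fractional moments and without the energy inequality of the fluid. The idea is
as follows. Let $u$ be the radial velocity and $B$ the azimuthal field. In the
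vacuum, the momentum equation multiplied by $r^2$ is an exact derivative, and
it integrates to
\begin{equation}\label{key}
u_r-\frac ur=\frac{B^2}{2\nu}.
\end{equation}
The left side is precisely the rate at which a fluid element loses magnetic
energy. Therefore
\[
\frac{d}{dt}\int_0^{R(t)}B^2r\,dr=-\frac1{2\nu}\int_0^{R(t)}B^4r\,dr .
\]
By H\"older's inequality and the conservation of flux, the right side stays
below a negative constant. The integral on the left is nonnegative, so the
life span is finite.

The use of the vacuum balance together with the conserved flux is due to
\cite{HXY}. The multiplier $r^2$ is the classical one that gives Bennett's
relation for a static pinch \cite{Ben}. The balance between viscous and
Lorentz forces, and the resulting decay of the total magnetic energy, also
appear in the study of relaxation in an annulus by Moffatt and Mizerski
\cite{MM}. To our knowledge, \eqref{key} has not been used for the blowup
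problem before.

The blowup argument is complete in Section 3. Since the theorem of \cite{HXY}
also asserts that the solution exists locally and is unique, we state this in
Section 2 and prove it in Sections 4 and 5. There the regularization of the
density, the compactness argument and the two-norm iteration of \cite{HXY} are
replaced by one contraction in Lagrangian coordinates. This method is well
known; see Danchin \cite{Dan}, and Li--Xin \cite{LX} for Lagrangian
coordinates in the presence of vacuum. The linear problem is a degenerate
evolution equation of the classical type treated in \cite{Sho}.

\section{Local existence}

Fix $q\in(2,\infty)$. A \emph{strong solution} on $[0,T]$ is a solution of
\eqref{mhd}--\eqref{ibc} with
\begin{equation}\label{class}
\left\{
\begin{aligned}
&(\rho,\bB)\in C([0,T];W^{1,q}),\qquad (\rho_t,\bB_t)\in C([0,T];L^q),\\
&\bu\in C([0,T];H^2)\cap L^2(0,T;W^{2,q}),\qquad \bu_t\in L^2(0,T;H^1),\\
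&\sqrt\rho\,\bu_t\in L^\infty(0,T;L^2).
\end{aligned}
\right.
\end{equation}
The \emph{life span} is the supremum of all $T$ for which one exists.

\begin{theorem}[Local existence of strong solutions]\label{local}
Let
\begin{equation}\label{data}
0\le\rho_0\in W^{1,q},\quad \bB_0\in W^{1,q},\quad \dv\bB_0=0,\quad
\bu_0\in H^2\cap H^1_0,
\end{equation}
put $p_0=a\rho_0^\gamma$, and suppose that for some $g\in L^2$
\begin{equation}\label{compat}
-L\bu_0+\nabla p_0-\bB_0\cdot\nabla\bB_0+\tfrac12\nabla|\bB_0|^2
=\sqrt{\rho_0}\,g .
\end{equation}
Then a strong solution exists on $[0,T]$ for some $T>0$. Two strong solutions
with the same data agree as long as both exist.
\end{theorem}

The proof is given in Section 5. We record here the usual formulas along
particle paths. The velocity of a strong solution lies in
$L^2(0,T;C^1(\overline\Omega))$ and vanishes on $\partial\Omega$. Its flow,
defined by $X_t=\bu(X,t)$ and $X(y,0)=y$, therefore consists of $C^1$
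diffeomorphisms of $\overline\Omega$. Put $F=\nabla X$ and $J=\det F$. Then
\begin{equation}\label{FJ}
F_t=(\nabla\bu\circ X)F,\qquad J_t=(\dv\bu\circ X)J .
\end{equation}
By \eqref{FJ} and the chain rule, the mass and induction equations say that
$J(\rho\circ X)$ and $JF^{-1}(\bB\circ X)$ do not depend on $t$. That is,
\begin{equation}\label{cauchy}
\rho\circ X=\rho_0/J,\qquad \bB\circ X=F\bB_0/J .
\end{equation}

\section{Finite time blow-up}

In this section $\Omega=\{|x|<R_0\}$. Write $r=|x|$ and $x^\perp=(-x_2,x_1)$.
We call $(\rho,\bu,\bB)$ \emph{radial} if
\begin{equation}\label{radial}
\rho=\rho(r,t),\qquad \bu=u(r,t)\frac xr,\qquad \bB=B(r,t)\frac{x^\perp}r .
\end{equation}
For such fields the momentum equation reads
\begin{equation}\label{mom}
\rho(u_t+uu_r)+p_r=\nu\Big(u_r+\frac ur\Big)_r-B\Big(B_r+\frac Br\Big).
\end{equation}

\begin{theorem}[Blowup of strong solutions]\label{blowup}
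Let the initial data be radial and satisfy \eqref{data} and \eqref{compat}.
Then there is a unique local strong solution, and it is radial. Suppose in
addition that, for some $r_0\in(0,R_0)$,
\[
\rho_0=0\ \text{ on }[0,r_0],\qquad \Phi:=\int_0^{r_0}|B_0|\,dr>0 .
\]
Then the life span $T^*$ is finite, and
\begin{equation}\label{life}
T^*\le\frac{27\,\nu R_0^2}{4\,\Phi^4}\int_0^{r_0}B_0^2\,r\,dr
\le\frac{27}{4\pi}\,\frac{\nu R_0^2E_0}{\Phi^4},
\end{equation}
where
$E_0=\int_\Omega\big(\frac12\rho_0|\bu_0|^2+\frac12|\bB_0|^2
+\frac{p_0}{\gamma-1}\big)\,dx$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{HXY}. There it is assumed that
$\Phi_0=|\int_0^{r_0}B_0\,dr|>0$. The conclusion, with the dependence on the
viscosity made explicit as in \cite{GH}, is that
$T^*\le c_\alpha\nu R_0^2E_0\Phi_0^{-4}$ for each $\alpha\in(1,2)$, where
\[
c_\alpha=\frac4{(2-\alpha)^4}
\Big(\frac\alpha{\sqrt{2\alpha-2}}+\frac{\alpha+1}{\sqrt{2\alpha}}\Big)^2 .
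\]
Each term in the bracket is at least $\sqrt2$, so $c_\alpha\ge32>27/(4\pi)$.
Since also $\Phi\ge\Phi_0$, \eqref{life} implies all of these bounds.
\end{remark}

\begin{proof}[Proof of Theorem \ref{blowup}]
Existence and uniqueness are Theorem \ref{local}. For $Q\in O(2)$, the map
\[
(\rho,\bu,\bB)(x,t)\longmapsto
\big(\rho,\ Q^{T}\bu,\ (\det Q)\,Q^{T}\bB\big)(Qx,t)
\]
sends strong solutions to strong solutions, and the radial fields are exactly
those fixed by all these maps. By uniqueness, the solution is radial.

Suppose that it exists on $[0,T]$. Let $\chi(s,t)$ be the radius at time $t$
of a particle that starts at radius $s$, and put $R=R(t)=\chi(r_0,t)\le R_0$.
The matrix $F$ has radial eigenvalue $\chi_s>0$ and angular eigenvalue
$\chi/s$. So \eqref{cauchy} gives
\begin{equation}\label{frozen}
\rho=0\ \text{ for }r\le R(t),\qquad B(\chi,t)\,\chi_s=B_0(s).
\end{equation}

\medskip
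\noindent\emph{Step 1. A first integral in the vacuum.}
For almost every $t$ we have $\bu(t)\in W^{2,q}\subset C^1(\overline\Omega)$,
and \eqref{mom} holds for almost every $r$. Its left side vanishes on $(0,R)$.
Multiplying by $r^2$, we obtain
\[
\partial_r\Big(r^2\Big[\nu\Big(u_r-\frac ur\Big)-\frac{B^2}2\Big]\Big)=0
\qquad\text{a.e. on }(0,R).
\]
The square bracket is locally absolutely continuous on $(0,R]$, so it is a
constant multiple of $r^{-2}$. It is also bounded, because
$|u_r|,|u/r|\le|\nabla\bu|$. Hence it is zero, and \eqref{key} holds on
$(0,R]$.

\medskip
\noindent\emph{Step 2. Decay of the magnetic energy in the vacuum.}
The substitution $r=\chi(s,t)$ and \eqref{frozen} give
\[
M(t):=\int_0^{R}B^2r\,dr=\int_0^{r_0}B_0^2\,\frac{\chi}{\chi_s}\,ds .
\]
Since $\chi_t=u(\chi,t)$ and $\chi_{st}=u_r(\chi,t)\chi_s$, Step 1 yields
\begin{equation}\label{stretch}
\partial_t\frac{\chi}{\chi_s}
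=-\Big(u_r-\frac ur\Big)\frac\chi{\chi_s}
=-\frac{B^2}{2\nu}\,\frac\chi{\chi_s}\qquad(0<s\le r_0),
\end{equation}
with $u_r$, $u/r$ and $B$ evaluated at $r=\chi$. The right side is bounded.
Thus $M$ is Lipschitz, and for almost every $t$
\begin{equation}\label{decay}
M'(t)=-\frac1{2\nu}\int_0^{R}B^4r\,dr .
\end{equation}

\medskip
\noindent\emph{Step 3. The flux bounds the rate of decay.}
By \eqref{frozen} and H\"older's inequality,
\[
\Phi^4=\Big(\int_0^R|B|\,dr\Big)^4
\le\Big(\int_0^Rr^{-1/3}dr\Big)^3\int_0^RB^4r\,dr
\le\frac{27}8R_0^2\int_0^RB^4r\,dr .
\]
Together with \eqref{decay}, this gives
\[
0\le M(T)\le M(0)-\frac{4\,\Phi^4}{27\,\nu R_0^2}\,T .
\]
Since $\pi M(0)\le E_0$, we have proved \eqref{life}.
\end{proof}

\begin{remark}
The identity \eqref{stretch} also bounds the life span by the flux alone:
\[
T^*\le\frac{9\,\nu R_0^2}{4\,\Phi^2}.
\]
Indeed, put $Y=\chi_s/\chi$ and $W=\int_0^t\chi^{-2}d\tau$ for $0<s\le r_0$.
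By \eqref{frozen} and \eqref{stretch}, $(Y^2)_t=B_0^2W_t/\nu$, so
$Y\ge|B_0|(W/\nu)^{1/2}$. Therefore
\[
-W_s=2\int_0^tYW_\tau\,d\tau\ge\frac{4|B_0|}{3\sqrt\nu}\,W^{3/2},
\qquad\text{that is,}\qquad
\big(W^{-1/2}\big)_s\ge\frac{2|B_0|}{3\sqrt\nu}
\]
for $t>0$. Integrating in $s$ gives $W(r_0,T)\le9\nu/(4\Phi^2)$, while
$W(r_0,T)\ge T/R_0^2$.
\end{remark}

\section{Linearized problem}

We return to a general smooth bounded domain and prove Theorem \ref{local}.
From now on $T\le1$, and no constant depends on $T$. We use the Banach spaces
\begin{align*}
\cY_T&=\{f\in C([0,T];H^1)\cap L^2(0,T;W^{1,q}):\ f_t\in L^2(0,T;L^2)\},\\
\cX_T&=\{v\in C([0,T];H_0^1):\ \nabla v\in\cY_T\}.
\end{align*}
The norm of $\cY_T$ is the sum of the three norms in its definition, and
$\|v\|_{\cX_T}=\|\nabla v\|_{\cY_T}$. The divergence of a matrix is taken row
by row. We need the classical regularity theorem for the Lam\'e operator
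\cite{ADN}: $L$ is an isomorphism from $W^{2,m}\cap W^{1,m}_0$ onto $L^m$ for
$1<m<\infty$.

\begin{lemma}\label{linear}
Let $0\le\rho_0\in L^\infty$, $\bu_0\in H^2\cap H_0^1$ and $f\in\cY_T$.
Suppose that $L\bu_0+\dv f(0)=-\sqrt{\rho_0}\,g$ with $g\in L^2$. Then
\begin{equation}\label{lin}
\rho_0v_t-Lv=\dv f,\qquad v(0)=\bu_0
\end{equation}
has a unique solution $v\in\cX_T$. It satisfies
$\sqrt{\rho_0}\,v_t\in C([0,T];L^2)$ and
\[
\|v\|_{\cX_T}\le C_1\big(\|g\|_{L^2}+\|f\|_{\cY_T}\big),
\]
where $C_1$ depends only on $\Omega,q,\mu,\lambda$ and $\|\rho_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Equip $H_0^1$ with the inner product associated with $-L$,
\[
\langle v,w\rangle=\int_\Omega(\mu\curl v\curl w+\nu\dv v\dv w)\,dx .
\]
The form $\int\rho_0v\cdot w$ is symmetric, nonnegative and compact on this
space. Hence there are an orthonormal basis $(e_k)$ and numbers $\kappa_k\ge0$
such that $\int\rho_0w\cdot e_k=\kappa_k\langle w,e_k\rangle$ for all $w$.
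Put $h=(-L)^{-1}\dv f\in H^1(0,T;H_0^1)$. In terms of coefficients,
\eqref{lin} is
\begin{equation}\label{modes}
\kappa_kv_k'+v_k=h_k,\qquad v_k(0)=u_{0,k},
\end{equation}
and the hypothesis on the data is
$h_k(0)-u_{0,k}=-\int\sqrt{\rho_0}\,g\cdot e_k$.

If $\kappa_k=0$, then $\sqrt{\rho_0}\,e_k=0$, and $v_k=h_k$ is the unique
solution of \eqref{modes}. In this case put $g_k=0$. If $\kappa_k>0$, then
\eqref{modes} has a unique solution $v_k\in H^2(0,T)$, and
\[
g_k:=\sqrt{\kappa_k}\,v_k'(0)=-\int_\Omega g\cdot\sqrt{\rho_0/\kappa_k}\,e_k\,dx .
\]
The functions $\sqrt{\rho_0/\kappa_k}\,e_k$ are orthonormal in $L^2$, so
$\sum g_k^2\le\|g\|_{L^2}^2$. Differentiating \eqref{modes} and multiplying by
$2v_k'$, we get
\[
\kappa_k|v_k'(t)|^2+\int_0^t|v_k'|^2\le g_k^2+\int_0^T|h_k'|^2 ,
\]
which is also true when $\kappa_k=0$. The right side is summable, with sum at
most $\|g\|_{L^2}^2+C\|f_t\|_{L^2L^2}^2$. Thus $v=\sum v_ke_k$ converges in
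$H^1(0,T;H_0^1)$, and the orthogonal series
$\sqrt{\rho_0}\,v_t=\sum v_k'\sqrt{\rho_0}\,e_k$ converges in $C([0,T];L^2)$.
Both norms are at most $C(\|g\|_{L^2}+\|f\|_{\cY_T})$.

Since $H^1\subset L^q$, it follows that $-Lv=\dv f-\rho_0v_t$ obeys the same
bound in $C([0,T];L^2)\cap L^2(0,T;L^q)$. Elliptic regularity with $m=2$ and
$m=q$ completes the proof.
\end{proof}

\section{Nonlinear problem}

We first derive the equation for $v=\bu\circ X$. Put
$S(A)=\mu A+(\mu+\lambda)(\tr A)I$, so that $Lv=\dv S(\nabla v)$. The momentum
equation is $\rho(\bu_t+\bu\cdot\nabla\bu)=\dv\Sigma$, where
\[
\Sigma=S(\nabla\bu)+\bB\otimes\bB-\big(\tfrac12|\bB|^2+p\big)I .
\]
Piola's identity states that
$J(\dv\Sigma)\circ X=\dv((\Sigma\circ X)\cof F)$, with $\cof F=JF^{-T}$. By
\eqref{cauchy}, the momentum equation therefore becomes
\begin{equation}\label{lag}
\rho_0v_t-Lv=\dv N(v),\qquad v(0)=\bu_0,
\end{equation}
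where $F=I+\int_0^t\nabla v\,d\tau$, $\bb=F\bB_0/J$ and
\[
N(v)=\Big[S(\nabla v\,F^{-1})+\bb\otimes\bb
-\big(\tfrac12|\bb|^2+p_0J^{-\gamma}\big)I\Big]\cof F-S(\nabla v).
\]
Let $f_0=N(0)=\bB_0\otimes\bB_0-(\frac12|\bB_0|^2+p_0)I$. It lies in
$W^{1,q}$, and \eqref{compat} says that $L\bu_0+\dv f_0=-\sqrt{\rho_0}\,g$.

\begin{lemma}\label{lip}
Assume \eqref{data} and let $K\ge1$. If $T$ is small enough, then any
$v,\tilde v\in\cX_T$ of norm at most $K$ satisfy $|F-I|\le\frac12$,
$N(v)\in\cY_T$, $N(v)|_{t=0}=f_0$ and
\[
\|N(v)-N(\tilde v)\|_{\cY_T}\le CK\sqrt T\,\|v-\tilde v\|_{\cX_T}.
\]
\end{lemma}

\begin{proof}
Each entry of $N(v)-f_0$ is a finite sum of products $\phi(F)z$. Here $\phi$
is smooth on $\{|F-I|<1\}$ with $\phi(I)=0$, and $z$ is either an entry of
$\nabla v$ or one of the fixed functions $p_0$, $\bB_0^i\bB_0^j\in W^{1,q}$.
In both cases $\|z\|_{\cY_T}\le CK$.

For $w\in C([0,T];W^{1,q})$ put
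$\|w\|_*=\sup_t\|w\|_{W^{1,q}}+\|w_t\|_{L^2(0,T;L^4)}$. Functions in $W^{1,q}$
are multipliers on $L^2$, $H^1$ and $W^{1,q}$, and $H^1\subset L^4$. Hence
\[
\|wz\|_{\cY_T}\le C\|w\|_*\|z\|_{\cY_T},\qquad
\|F-\tilde F\|_*\le C\sqrt T\,\|v-\tilde v\|_{\cX_T},
\]
where the second inequality uses $F_t=\nabla v$ and Cauchy--Schwarz in time.
For small $T$ we thus have $\|F-I\|_*\le CK\sqrt T\le1$ and
$|F-I|\le\frac12$, and likewise for $\tilde F$. The chain rule now gives
\[
\|\phi(F)-\phi(\tilde F)\|_*\le C\|F-\tilde F\|_*,\qquad
\|\phi(\tilde F)\|_*\le CK\sqrt T .
\]
The lemma follows on writing
\[
\phi(F)z-\phi(\tilde F)\tilde z
=\big(\phi(F)-\phi(\tilde F)\big)z+\phi(\tilde F)(z-\tilde z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1. Solution of \eqref{lag}.}
Let $K=1+2C_1(\|g\|_{L^2}+\|f_0\|_{\cY_1})$. For $\|v\|_{\cX_T}\le K$, let
$\Lambda v$ be the solution of \eqref{lin} with $f=N(v)$. Then
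$\|\Lambda0\|_{\cX_T}\le K/2$. The difference $\Lambda v-\Lambda\tilde v$
solves \eqref{lin} with zero initial value, $f=N(v)-N(\tilde v)$ and $g=0$.
By Lemmas \ref{linear} and \ref{lip}, for small $T$,
\begin{equation}\label{contr}
\|\Lambda v-\Lambda\tilde v\|_{\cX_T}\le\tfrac12\|v-\tilde v\|_{\cX_T}.
\end{equation}
So $\Lambda$ is a contraction of the closed ball of radius $K$. Its fixed
point $v$ solves \eqref{lag}, and $\sqrt{\rho_0}\,v_t\in C([0,T];L^2)$.

\medskip
\noindent\emph{Step 2. Return to Eulerian coordinates.}
Put $X=y+\int_0^tv\,d\tau\in C([0,T];W^{2,q})$. Extended by zero outside
$\Omega$, the map $X-y$ is $\frac12$-Lipschitz on $\R^2$. Hence $X(\cdot,t)$
is a homeomorphism of the plane that fixes each point outside $\Omega$, and so
is a $C^1$ diffeomorphism of $\overline\Omega$. Its inverse also lies in
$C([0,T];W^{2,q})$, because $\nabla X^{-1}=F^{-1}\circ X^{-1}$.

Composition with $X^{\pm1}(\cdot,t)$ is bounded on $W^{k,m}$ for $k\le2$ and
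$m\in\{2,q\}$, uniformly in $t$. Indeed, the only term in the chain rule that
is not controlled by the $C^1$ norms is $(\nabla w\circ X)\nabla^2X$. For this
term we use $\nabla^2X\in L^q$, together with $W^{1,q}\subset L^\infty$ if
$m=q$ and $H^1\subset L^{2q/(q-2)}$ if $m=2$. By the density of smooth
functions, these operators are also strongly continuous in $t$.

Define $\bu=v\circ X^{-1}$, and define $\rho$ and $\bB$ by \eqref{cauchy}.
Then $X$ is the flow of $\bu$, so the mass and induction equations hold.
Piola's identity gives $J(\dv\bB)\circ X=\dv\bB_0=0$, and it turns \eqref{lag}
into the momentum equation. The regularity of $\rho$, $\bB$ and $\bu$ in
\eqref{class} follows from the preceding paragraph. That of $\rho_t$ and
$\bB_t$ follows from their equations. That of $\bu_t$ and $\sqrt\rho\,\bu_t$
follows from
\begin{equation}\label{material}
v_t=(\bu_t+\bu\cdot\nabla\bu)\circ X,\qquad
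\bu\cdot\nabla\bu\in L^\infty(0,T;H^1).
\end{equation}

\medskip
\noindent\emph{Step 3. Uniqueness.}
For any strong solution, the first equation in \eqref{FJ} is a linear ordinary
differential equation in the Banach algebra $W^{1,q}$, with coefficient in
$L^2(0,T;W^{1,q})$. Hence $X\in C([0,T];W^{2,q})$. The bounds on composition
in Step 2 and \eqref{material} then show that $v=\bu\circ X$ belongs to
$\cX_T$, and it solves \eqref{lag}.

Let $v$ and $\tilde v$ come from two strong solutions with the same data, and
take $K\ge1$ larger than both norms. Applying Lemmas \ref{linear} and
\ref{lip} to $v-\tilde v$, as in \eqref{contr}, we find that $v=\tilde v$ for
a short time. Then the flows agree, and by \eqref{cauchy} so do the solutions.
This argument does not use \eqref{compat}, so it can be restarted at any time
at which the two solutions agree. By continuity in time, they agree as long as
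both exist.
\end{proof}

\end{document}
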